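\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\smallsetminus}

\title{Realizing inner functions on Baker domains and attracting basins\\ of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which inner functions describe the dynamics of an entire function on an invariant Fatou component. We prove that every non-M\"obius inner function whose singularities have logarithmic capacity zero occurs in this way. The component is an attracting basin if the inner function has a fixed point in the disk, and a Baker domain otherwise. No condition is imposed on the degree, the singular values or the type. The capacity condition is also necessary whenever the singular values accumulate on the unit circle only in a set of capacity zero, so the realization problem is solved for this class.
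\end{abstract}

\section{Introduction}

Let $f$ be a transcendental entire function, and let $U$ be an invariant component of its Fatou set. Then $U$ is simply connected. It is an attracting basin, a parabolic basin, a Siegel disk, or a \emph{Baker domain}, in which all orbits tend to infinity. If $\varphi\colon\D\to U$ is a Riemann map, then
\[g\coloneqq\varphi^{-1}\circ f\circ\varphi\colon\D\to\D\]
is an inner function, said to be \emph{associated} with $f|_U$. We extend $g$ to the exterior of $\D$ by reflection. The points of $\T$ across which it does not extend analytically are its \emph{singularities}, and they form a compact set $\sing(g)$. If $g$ has no fixed point in $\D$, its iterates converge to the Denjoy--Wolff point $p\in\T$, and $g$ is \emph{hyperbolic}, \emph{simply parabolic} or \emph{doubly parabolic} \cite{Cowen}.

Much of what is known about $\partial U$ has been obtained by transferring properties of $g$. This applies to its ergodic theory \cite{DM}, to its topology \cite{BD,Bargmann,JF}, and to Jov\'e's study of hyperbolic and simply parabolic Baker domains \cite{Jove}. It is therefore important to know which inner functions actually arise.

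This inverse problem was taken up by Evdoridou, Rempe and Sixsmith \cite{ERS}. They realized every finite Blaschke product whose Julia set is the unit circle. Their result does not cover hyperbolic or simply parabolic Blaschke products, nor any function of infinite degree. In infinite degree, $g$ has been computed for particular families \cite{ERS,Betsakou}. Non-univalent Baker domains of hyperbolic or simply parabolic type are known from specific examples \cite{RS,Bargmann,BZ}. In the opposite direction, restrictions on $g$ are proved in \cite{EFJS,ERS,JF} and in \cite[Prop.~C]{Jove}.

Our main result is a general realization theorem. We call a set \emph{polar} if it has logarithmic capacity zero.

\begin{thmA}{\bf (Realization of inner functions)}
Let $g$ be an inner function which is not a M\"obius transformation, and assume that $\sing(g)$ is polar. Then there are a transcendental entire function $f$, an invariant Fatou component $U$ of $f$, and a Riemann map $\varphi\colon\D\to U$ such that
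\[f\circ\varphi=\varphi\circ g.\]
If $g$ has a fixed point in $\D$, then $U$ is an attracting basin. Otherwise, $U$ is a Baker domain.
\end{thmA}

The M\"obius case corresponds to Siegel disks and univalent Baker domains. Theorem~A makes no assumption on the singular values of $g$. Under a mild one, its hypothesis is also necessary. Let $S(g)\subset\T$ be the set of points at which the singular values of $g|_\D$ accumulate. It is empty when these values are compactly contained in $\D$.

\begin{thmB}{\bf (Characterization)}
Let $g$ be a non-M\"obius inner function such that $S(g)$ is polar. The following are equivalent.
\begin{enumerate}[label={\em(\alph*)}]
\item $g$ is associated with an invariant Fatou component of a transcendental entire function.
\item $g$ is associated with a simply connected invariant Fatou component of a transcendental meromorphic function.
\item $\sing(g)$ is polar.
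\end{enumerate}
\end{thmB}

For Baker domains we obtain the following.

\begin{corC}{\bf (Baker domains of entire functions)}
\begin{enumerate}[label={\em(\alph*)}]
\item Every finite Blaschke product of degree at least two with no fixed point in $\D$ is associated with a Baker domain of an entire function.
\item For each of the three types and each compact polar set $F\subset\T$, there is a non-univalent Baker domain of an entire function, of that type, with $\sing(g)=F$.
\item For each of the three types, there is a Baker domain of an entire function, of that type, with $S(g)=\T$.
\end{enumerate}
\end{corC}

In (c), every crosscut neighbourhood in $U$ contains critical values of $f$. Hence the hypothesis on the postsingular set in \cite[Thms.~B and~D]{Jove} can fail. Note also that, for a Baker domain of an entire function, the radial extension $\varphi^*$ is injective wherever it is finite \cite[Thm.~3.8]{Bargmann}. So if $g$ is as in Theorem~A and has no fixed point in $\D$, its boundary map is measurably isomorphic to $f|_{\partial U}$, taken with harmonic measure.

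We do not characterize the associated inner functions for which neither $S(g)$ nor $\sing(g)$ is polar. We also obtain no control on the growth of $f$.

Let us explain the difficulty in Theorem~A. Approximation theory easily gives entire functions whose inner functions are close to $g$. It also gives exact models on wandering domains, where orbits do not come back \cite{EMR}. On an invariant component, the boundary must be its own preimage, and errors are fed back by the dynamics. We therefore work with \emph{exact} solutions on compact sets, and alternate two operations.

The first operation pushes the singularities of $g$ far away along thin spikes, which must be pulled back by all iterates. The second enlarges the domain of $f$ by Runge's theorem, and restores the exact conjugacy by a fixed point argument. Several ingredients have precedents. Conformal maps that send polar sets far away are used in \cite{Bishop}, and length--area estimates for iterated lifts in \cite{Przytycki}. Approximation is combined with quasiconformal maps and fixed point theorems in \cite{BL}. Forcing Julia points by inserting attracting basins is a standard device, compare \cite{EL}.

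\vspace{0.3cm}
{\bf Notation.} We write $D_R$ for the open disk of radius $R$ centred at the origin. A property holds \emph{near} a set if it holds in a neighbourhood of it. For subsets of $\T$, interiors are relative to $\T$. We identify $(x,y)$ with $x+iy$.

\section{Inner functions away from their singularities}\label{sec-prelim}

In Sections \ref{sec-prelim}--\ref{sec-extension}, $g$ is as in Theorem~A. If it has a fixed point in $\D$, we place this point at $0$. We fix a non-empty compact polar set $E\subset\T$ which contains $\sing(g)$, and contains $p$ if there is no fixed point. The set $E$ has measure zero, so it can be covered by finitely many disjoint, arbitrarily short arcs.

\subsection{Expansion near the unit circle}

Define the \emph{height}
\[h(z)\coloneqq\log|z|\quad\text{if }g(0)=0,\qquad h(z)\coloneqq\frac{|z|^2-1}{|z-p|^2}\quad\text{otherwise.}\]
For compact $A\subset\T\sm E$ and small $t>0$, the \emph{collar} over $A$ is
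\[N_t(A)\coloneqq\{z\colon z/|z|\in A,\ 0<h(z)\le t\}.\]

\begin{lemma}{\bf (Expansion)}\label{lem-exp}
Let $A\subset\T\sm E$ be compact. There are $\lambda>1$ and $r_0,C>0$ such that the following holds.
\begin{enumerate}[label={\em(\alph*)}]
\item Near $A$, the map $g$ is holomorphic, $g'\ne0$, and $h\circ g\ge\lambda h$ outside $\overline\D$.
\item If $\xi,\dots,g^{k-1}(\xi)\in A$, the branch of $g^{-k}$ sending $g^k(\xi)$ to $\xi$ is univalent on the disk of radius $r_0$ about $g^k(\xi)$, with derivative at most $C\lambda^{-k}$.
\item The set of points whose orbit stays in $A$ is nowhere dense in $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g(0)=0$, then $g(z)/z$ is a non-constant inner function. Hence $|g'|>1$ on $A$, which gives (a).

Otherwise, pass to the upper half-plane, with $p=\infty$ and $h=-\operatorname{Im}w$. The Herglotz representation gives
\[\frac{\operatorname{Im}g(w)}{\operatorname{Im}w}=a+\int\frac{1+s^2}{|s-w|^2}\,d\sigma(s),\]
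where $a\ge1$, and $\sigma\neq0$ because $g$ is not M\"obius. On bounded sets this exceeds some $\lambda>1$, which gives (a). It also shows that $g$ expands the metric $|dw|$ on $A$.

In both cases $g$ is uniformly expanding on $A$, for a metric comparable to the Euclidean one near $A$. This gives (b), after decreasing $\lambda$. Finally, an arc whose iterates all stay in $A$ would eventually cover $\T$, which proves (c).
\end{proof}

\subsection{Quasiconformal maps and spikes}

Let $\mu$ be a Beltrami coefficient supported in a fixed disk, with $\|\mu\|_\infty\le c<1$. Its \emph{principal solution} is the quasiconformal map $H(z)=z+O(1/z)$ with coefficient $\mu$. It satisfies
\begin{equation}\label{eq-principal}
\sup_\C|H-\id|\le C\|\mu\|_{L^s},
\end{equation}
where $s>2$ and $C$ depend only on $c$ and the disk. Moreover, if such coefficients converge almost everywhere, their principal solutions converge uniformly; see \cite[Ch.~V]{Ahlfors}.

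The next lemma is the place where we use that $E$ has capacity zero.

\begin{lemma}{\bf (Spikes)}\label{lem-spikes}
Let $I$ be a compact interval and $F\subset\inte I$ a non-empty compact polar set. Let $y_1>0$, and put $Q\coloneqq I\times[-y_1,4]$ and $Q^-\coloneqq I\times[-y_1,0]$. There are quasiconformal homeomorphisms $\tau_m$ of $Q$, equal to the identity near $\partial Q$, with the following properties.
\begin{enumerate}[label={\em(\alph*)}]
\item $\tau_m(Q^-)$ is the part of $Q$ on or below the graph of a continuous function $b_m\le2$. Moreover, $\tau_m(F)\subset\{y=2\}$, and $b_m\to0$ on $I\sm F$.
\item In the interior of $Q^-$, the Beltrami coefficient of $\tau_m$ tends to $0$ uniformly, and $\tau_m\to\id$ locally uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
Take neighbourhoods of $F$ in $I$ which are finite unions of closed intervals and shrink to $F$. Their Robin constants $\gamma_m$ tend to infinity. Mollifying their equilibrium measures gives smooth probability measures $\nu_m$, with supports shrinking to $F$. The logarithmic potential of $\nu_m$ is at most $\gamma_m$ on $\mathbb R$, and equals $\gamma_m$ on $F$. For $\operatorname{Im}z<0$, let
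\[\chi_m(z)\coloneqq z+\frac{2i}{\gamma_m}\int\log\frac{1}{i(z-s)}\,d\nu_m(s).\]
This map is smooth up to the real line, with $\operatorname{Re}\chi_m'\ge1$ and $|\operatorname{Re}(\chi_m(z)-z)|\le\pi/\gamma_m$. On $\mathbb R$ we have $\operatorname{Im}\chi_m\le2$, with equality on $F$. Also, $\chi_m\to\id$ in $C^1$ on compact subsets of $Q^-\sm F$.

Fix a smooth function $\beta\colon Q\to[0,1]$, equal to $1$ near $F$ and to $0$ near $\partial Q$. On $Q^-$ put $\tau_m\coloneqq\id+\beta\cdot(\chi_m-\id)$. For large $m$, the differential of $\tau_m$ has positive definite symmetric part. Hence $\tau_m$ is injective on the convex set $Q^-$, and maps $I$ onto a smooth graph. Properties (a) and (b) follow. Extend $\tau_m$ to the upper part of $Q$ by any diffeomorphism onto the region above the graph which has the right boundary values and is the identity near $\partial Q$.
\end{proof}

\section{Partial realizations. Proof of Theorem A}\label{sec-partial}

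\begin{defi}{\bf (Partial realization)}
A \emph{partial realization} is a triple $(\Phi,L,f)$ of the following kind. The map $\Phi\colon\C\to\C$ is a quasiconformal homeomorphism, conformal on $\D$. The set $L\subset\C$ is compact, and $f$ is holomorphic near $L$. Writing $U\coloneqq\Phi(\D)$, we require:
\begin{enumerate}[label=(P\arabic*)]
\item $L\cap\Phi(E)=\emptyset$, and $f\circ\Phi=\Phi\circ g$ in a neighbourhood in $\C$ of $\Phi^{-1}(L)\cap\overline\D$;
\item $\C\sm(L\cup\overline U)$ is connected.
\end{enumerate}
The triple is \emph{regular} if, in addition:
\begin{enumerate}[label=(R\arabic*)]
\item $L$ is a finite union of disjoint closed Jordan domains, and $f$ is not constant on any of them;
\item $A\coloneqq\Phi^{-1}(L)\cap\T$ is a finite, possibly empty, union of closed arcs, and $\Phi(\inte A)\subset\inte L$;
\item the $g$-orbit of each endpoint of $A$ leaves $A$, and its first point outside $A$ is not in $E$.
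\end{enumerate}
We say that $\Phi$ is \emph{$R$-stretched} if every point of $\Phi(E)$ is the initial point of an arc to infinity which avoids $\overline{D_R}$ and meets $\overline U$ only at that point.
\end{defi}

The two operations described in the introduction are as follows.

\begin{prop}{\bf (Stretching)}\label{prop-stretch}
Let $(\Phi,L,f)$ be a regular partial realization, $K\subset\inte L$ compact, and $R,\varepsilon>0$. There is a partial realization $(\Phi_1,L_1,f_1)$ such that $\Phi_1$ is $R$-stretched, $K\subset\inte L_1$, and
\[|f_1-f|<\varepsilon\text{ on }K,\qquad|\Phi_1-\Phi|<\varepsilon\text{ on }D_{1-\varepsilon}.\]
\end{prop}

\begin{prop}{\bf (Extension)}\label{prop-extend}
Let $(\Phi,L,f)$ be a partial realization with $\Phi$ $R$-stretched. Let $K\subset D_R\cap\inte L$ be compact, and $\varepsilon>0$. There is a regular partial realization $(\Phi',L',f')$ such that $\overline{D_R}\subset\inte L'$ and
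\[|f'-f|<\varepsilon\text{ on }K,\qquad|\Phi'-\Phi|<\varepsilon\text{ on }\C.\]
\end{prop}

We prove them in the next two sections. First we deduce the main theorem.

\begin{proof}[Proof of Theorem A]
We construct regular partial realizations $(\Phi_n,L_n,f_n)$, starting from $(\id,\overline{D_{1/2}},g)$. For $n\ge1$ they will satisfy $\overline{D_n}\subset\inte L_n$. Write $U_n\coloneqq\Phi_n(\D)$, and suppose that the $n$-th triple is given.

\vspace{0.2cm}\noindent
(1) \emph{Inserting attracting basins.} Let $X\coloneqq\C\sm(L_n\cup\overline{U_n})$, and let $A$ be as in (R2). By Lemma~\ref{lem-exp}(c), a dense set of points of $\T$ have orbits which leave $A$ without meeting an endpoint of $A$. Hence every point of $\partial U_n$ is a limit of points whose $f_n$-orbit stays in $\inte L_n$ until it reaches $X$, possibly at time $0$. Choose a finite set $P_n$ of such points which comes within $2^{-n}$ of every point of $\partial U_n$.

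Around each of the finitely many points $y\in X$ reached by these orbits, take a small closed disk in $X$, the disks being disjoint. Add these disks to $L_n$, and put $f_n(z)\coloneqq(z+y)/2$ near each of them. The triple is still a regular partial realization. Every point of $P_n$ is now attracted to an attracting fixed point outside $\overline{U_n}$.

\vspace{0.2cm}\noindent
(2) \emph{The next triple.} Choose a compact set $K_n\subset\inte L_n$ whose interior contains the orbits of $P_n$ and their limits. We also require that it contains $\overline{D_{3/8}}$ and, if $n\geq1$, the sets $K_{n-1}$ and $\overline{D_n}$. Take $R\ge n+1$ with $K_n\subset D_R$. Apply Proposition~\ref{prop-stretch} and then Proposition~\ref{prop-extend}, with $K=K_n$ and a small $\varepsilon_n$. This gives $(\Phi_{n+1},L_{n+1},f_{n+1})$.

If $g$ has no fixed point in $\D$, then $\Phi_{n+1}(p)\notin L_{n+1}$. In that case we also fix $k_n$ with $|\Phi_{n+1}(g^{k_n}(0))|>n$.

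\vspace{0.2cm}\noindent
(3) \emph{The limit.} If the $\varepsilon_n$ decrease fast enough, then $f_n$ converges locally uniformly to an entire function $f$. Likewise $\Phi_n|_\D$ converges locally uniformly to a map $\varphi$, and all these maps are within $1/8$ of the identity on $D_{1/2}$. Thus $\varphi$ is univalent. The relation $f_n\circ\Phi_n=\Phi_n\circ g$ holds on $D_{1/4}$ for every $n$. By the identity theorem, $f\circ\varphi=\varphi\circ g$ on $\D$.

The conditions arranged at each step are stable under small perturbations. So we may also assume the following.
\begin{itemize}
\item The attracting fixed points from (1) persist for $f$, are distinct, and differ from $\varphi(0)$.
\item Each point of $P_n$ is attracted under $f$ to one of them.
\item If $g$ has no fixed point in $\D$, then $|f^{k_n}(\varphi(0))|>n$ for all $n$.
\end{itemize}
Since $f$ has infinitely many attracting fixed points, it is transcendental.

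By Montel's theorem, $\varphi(\D)$ lies in an invariant Fatou component $U$. If $g(0)=0$, then $U$ is the immediate basin of the attracting fixed point $\varphi(0)$. Otherwise $U$ contains an unbounded orbit, so it is a Baker domain. In both cases, $U$ is disjoint from every $P_n$.

Finally, let $x\in\C$ be a boundary point of $\varphi(\D)$. By Carath\'eodory's kernel theorem, $x$ is a limit of points $x_n\in\partial U_n$, and hence of points of $P_n$. Therefore $x\notin U$. It follows that $U=\varphi(\D)$.
\end{proof}

\section{Moving the singularities away. Proof of Proposition \ref{prop-stretch}}\label{sec-stretch}

Write $V\coloneqq\inte L$. We attach long spikes to $U$ at $\Phi(E)$. To keep the conjugacy on $V$, we must also attach their iterated preimages. These may run into $\partial V$, where they have to be stopped. We split the proof into several steps.

\vspace{0.3cm}\noindent
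(1) \emph{A tree of arcs.} By (R3), there are a neighbourhood $B$ of the endpoints of $A$, and a neighbourhood $B'$ of $E$ disjoint from $A$, such that
\begin{equation}\label{eq-ends}
\text{no }\xi\in B\cap\T\text{ has }g(\xi),\dots,g^{k-1}(\xi)\in A\text{ and }g^k(\xi)\in B'\text{ for some }k\ge1.
\end{equation}
Cover $E$ by the interiors of finitely many disjoint short closed arcs in $B'$, each meeting $E$. These are the arcs of \emph{generation} $0$. An arc $w\subset A$ has generation $k+1$ if $g$ maps it homeomorphically onto an arc $w'$ of generation $k$. We call $w'$ the \emph{parent} of $w$, and $w$ a \emph{child} of $w'$. Each generation is finite. By \eqref{eq-ends}, arcs of positive generation avoid $B$.

There are $r>0$ and a neighbourhood $\mathcal O$ of $L\cap\overline U$, independent of the choice of the short arcs, with the following properties. Let $w$ be one of our arcs, and let $\Gamma\supset\Phi(w)$ be a continuum of diameter less than $r$.
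\begin{enumerate}[label=(S\arabic*)]
\item The iterated lifts of $\Gamma$ by the local inverse branches of $f$, along the descendants of $w$, are well defined. They lie in $V$, at distance greater than $r$ from $\partial V$. Their diameters tend to $0$ uniformly as the generation grows, and also as $\operatorname{diam}\Gamma\to0$.
\item If $z\in\mathcal O$ and $f(z)\in\Gamma$, then $z$ lies in the lift of $\Gamma$ along a child of $w$.
\end{enumerate}
Property (S1) follows from Lemma~\ref{lem-exp}(b) and (P1), since $\Phi(A\sm B)$ is compactly contained in $V$. For (S2), note that $g$ is continuous on the compact set $\Phi^{-1}(L)\cap\overline\D$, and $|g|<1$ on this set outside $A$. So $z$ is close to $\Phi(A)$, and the inverse branch sending $f(z)$ to $z$ is defined on $\Gamma$. It maps $\Phi(w)$ into $\Phi(A\cup B)$. By \eqref{eq-ends}, the image corresponds to a child of $w$.

\vspace{0.3cm}\noindent
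(2) \emph{Strips to infinity.} Write each arc of generation $0$ as $w=\{e^{-ix}\colon x\in I_w\}$, and fix a small $y_1>0$. By (P2), there are proper embeddings
\[\psi_w\colon I_w\times[-y_1,\infty)\to\C\sm L,\]
with pairwise disjoint images, such that:
\begin{itemize}
\item $\Phi^{-1}\circ\psi_w$ is a smooth embedding, equal to $e^{y-ix}$ for $y\le2y_1$;
\item the image of $\{y>0\}$ avoids $\overline U$, and the image of $\{y\ge1\}$ avoids $\overline{D_{R+1}}$.
\end{itemize}
A descendant $w$ inherits the interval $I_w$ of its ancestor. On $I_w\times[-y_1,2y_1]$, define $\psi_w$ by $f\circ\psi_w=\psi_{w'}$, using the local inverse branches. The image of this rectangle is the \emph{mouth} of $w$. By (S1), we can take the arcs of generation $0$ and $y_1$ so small that all mouths have diameter less than $r$. Each $\psi_w$ is conformal for $y<0$.

\vspace{0.3cm}\noindent
(3) \emph{Choice of the cores.} Let $w$ have positive generation. Continue $\psi_w$ upwards along each segment $\{x\}\times[0,4]$ as a solution of $f\circ\psi_w=\psi_{w'}$. We do this for as long as $\psi_{w'}$ is defined, and the continuation stays in $V$ and avoids the critical points of $f$.

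The resulting maps are injective and have pairwise disjoint images. Indeed, the orbit of $\psi_w(x,y)$ first leaves $L$ when it reaches a strip of generation $0$. This determines the generation, the ancestor and $(x,y)$. Uniqueness of path lifting then determines $w$.

Locally, each $\psi_w$ is a map of generation $0$ followed by a conformal map. So the dilatations are uniformly bounded, and
\[\sum_w\iint|\partial_y\psi_w|^2\,dx\,dy\le C\operatorname{area}(V)<\infty,\]
where the sum is over positive generations. By Fubini's theorem and the Cauchy--Schwarz inequality, the lengths of the paths $\psi_w(x,\cdot)$ are square-summable for almost every $x$.

For each arc $w$ of generation $0$, fix $x_w\in\inte I_w$ with this property. We also require that the path $\psi_w(x_w,\cdot)$ misses the countably many forward images of the critical points of $f$ in $L$. Descendants inherit $x_w$. We obtain paths
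\[\gamma_w\coloneqq\psi_w(x_w,\cdot)\colon[0,y_w]\to\C,\]
called \emph{cores}, which extend to their endpoints because they have finite length. Here $y_w=4$ in generation $0$, and $2y_1<y_w\le y_{w'}$ in positive generations.

The closed cores are pairwise disjoint, by the argument above. Those of positive generation contain no critical points. A core meets $\overline U$ only at $y=0$, since $f(L\cap\overline U)\subset\overline U$.

Call $w$ \emph{truncated} if $y_w<y_{w'}$. In that case $\gamma_w(y_w)\in\partial V$. There is $k_0$ such that, for each arc of generation $k_0$, the union of its mouth and its core has diameter less than $r$. By (S1), no arc of larger generation is truncated. So only finitely many arcs are truncated, and $y_w$ takes finitely many values.

\vspace{0.3cm}\noindent
(4) \emph{Sleeves and notches.} Choose a small $\delta>0$, and then a small $\rho>0$. We require that distinct values of $y_w$ differ by more than $3\delta$, and that $y_w-3\delta>2y_1$.

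Let $a(y)$ be a smooth non-increasing function, equal to $1$ for $y\le y_1$ and to $\rho$ for $y\ge2y_1$. Let $c_w\colon[-y_1,4]\to[-y_1,y_w-\delta]$ be an increasing diffeomorphism which depends only on $y_w$ and is the identity for $y\le y_w-2\delta$. On $Q_w\coloneqq I_w\times[-y_1,4]$ define
\[\Theta_w(x,y)\coloneqq\psi_w\bigl(x_w+a(y)(x-x_w),\,c_w(y)\bigr),\qquad\Sigma_w\coloneqq\Theta_w(Q_w).\]
We call $\Sigma_w$ the \emph{sleeve} of $w$.

For the finitely many arcs of generation at most $k_0$, the map $\psi_w$ extends to an embedding near the closed segment $\{x_w\}\times[0,y_w]$. So for small $\rho$ their sleeves are defined, those of positive generation lie in $V$, and those of generation $k_0$ have diameter less than $r$. All later sleeves are then obtained by lifting, as in (S1).

Consequently, the $\Theta_w$ are uniformly quasiconformal embeddings. They are conformal for $y<0$, and $\Sigma_w\cap\overline U=\Theta_w(Q_w^-)$. Their diameters tend to $0$ as the generation grows. We have $f(\Sigma_w)\subset\Sigma_{w'}$, so the argument in (3) shows that the sleeves are pairwise disjoint. Moreover,
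\begin{equation}\label{eq-theta}
f\circ\Theta_w=\Theta_{w'}\quad
\begin{cases}\text{on }Q_w&\text{if $w$ is not truncated,}\\ \text{on }Q_w\cap\{y\le y_w-2\delta\}&\text{if $w$ is truncated.}\end{cases}
\end{equation}

For truncated $w$, define the \emph{notch} $\mathcal N_w$ as the image under $\psi_w$ of the open rectangle
\[\bigl(x_w+2\rho(\inte I_w-x_w)\bigr)\times(y_w-3\delta,\,y_w+\delta).\]
It is a small neighbourhood of $\gamma_w(y_w)\in\partial V$. For small $\delta$ and $\rho$, its closure avoids $K$, $\overline U$ and all other sleeves. Put
\[L_0\coloneqq L\sm\bigcup_w\mathcal N_w.\]
Then $K\subset\inte L_0$. Let $V_0$ be a small bounded open neighbourhood of $L_0$ on which $f$ is holomorphic, with $V_0\cap\overline U\subset\mathcal O$. We take it disjoint from the sleeves of generation $0$, and from the sets $\Theta_w(\{y\ge y_w-2\delta\})$ with $w$ truncated.

\vspace{0.3cm}\noindent
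(5) \emph{Growing the spikes.} For $w$ of generation $0$, apply Lemma~\ref{lem-spikes} on $Q_w$ with $F=\{x\in I_w\colon e^{-ix}\in E\}$. Use the same maps $\tau_m$ for all descendants of $w$. Define
\[T_m\coloneqq\Theta_w\circ\tau_m\circ\Theta_w^{-1}\text{ on each }\Sigma_w,\qquad T_m\coloneqq\id\text{ elsewhere.}\]
For fixed $m$, this is a uniform limit of uniformly quasiconformal maps, each supported on finitely many sleeves. So $T_m$ is quasiconformal. A compact subset of $U$ meets finitely many sleeves, and hence $T_m\to\id$ locally uniformly on $U$.

We claim that
\begin{equation}\label{eq-commute}
f\circ T_m=T_m\circ f\quad\text{near }\overline U\cap T_m^{-1}(V_0).
\end{equation}
Let $z$ be close to a point of this set. If $z$ lies in the sleeve of a non-truncated arc, the identity follows from \eqref{eq-theta}. If it lies in the sleeve of a truncated arc $w$, then both $z$ and $T_m(z)$ have height less than $y_w-2\delta$ in the chart $\Theta_w$. So \eqref{eq-theta} applies again.

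Suppose that $z$ lies in no sleeve. Then $z\in\mathcal O$, and we must show that $f(z)$ lies in no sleeve. All but finitely many sleeves have diameter less than $r$ and have no truncated children. The others, with their mouths removed, are at positive distance from $\overline U$, whereas $f(z)$ is close to $\overline U$. So if $f(z)$ were in a sleeve, we could apply (S2) either to that sleeve or to its intersection with its mouth. This would place $z$ in a sleeve, a contradiction. This proves \eqref{eq-commute}.

It follows that $(T_m\circ\Phi,L_0,f)$ satisfies (P1). To check (P2), note that $T_m(L)=L$. Thus $\C\sm(L\cup T_m(\overline U))$ is connected. In the coordinates $\psi_w$, the set $T_m(\overline U)\cap\mathcal N_w$ is a region under a graph, and it does not reach the top of the notch. So $\mathcal N_w\sm T_m(\overline U)$ is connected, and it contains points outside $L$. This gives (P2).

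Finally, the points of $T_m(\Phi(E))$ lie at height $2$ in the strips of generation $0$. The vertical half-lines above them avoid $T_m(\overline U)$. Hence $T_m\circ\Phi$ is $(R+1)$-stretched.

\vspace{0.3cm}\noindent
(6) \emph{Straightening.} It remains to restore conformality on $\D$. Outside $V_0$, let $\mu_m$ be the Beltrami coefficient of $T_m^{-1}$ on $T_m(U)$, and $0$ elsewhere. At a point of $V_0$ whose orbit leaves $V_0$, define $\mu_m$ by pulling back under the first exit map. At the remaining points put $\mu_m\coloneqq0$. Then $\mu_m$ is $f$-invariant on $V_0$.

We claim that $\mu_m$ is the coefficient of $T_m^{-1}$ on all of $T_m(U)$. For points that leave $V_0$, this follows from \eqref{eq-commute}. The other points lie in no sleeve, so both coefficients vanish there.

By Lemma~\ref{lem-spikes}(b) and the uniform quasiconformality of the $\Theta_w$, we have $\|\mu_m\|_\infty\le c<1$, with $c$ independent of $m$. Outside $V_0$ we have $\mu_m\to0$ almost everywhere. Indeed, in the part $y<0$ of a sleeve this follows from Lemma~\ref{lem-spikes}(b). In the part $y>0$, almost every point lies outside $T_m(U)$ for large $m$, by Lemma~\ref{lem-spikes}(a). The first exit map does not depend on $m$, and preimages of null sets under it are null. Hence $\mu_m\to0$ almost everywhere in $\C$.

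The supports lie in a fixed disk, so the principal solutions $H_m$ tend uniformly to the identity. For large $m$, the triple
\[\bigl(H_m\circ T_m\circ\Phi,\ H_m(L_0),\ H_m\circ f\circ H_m^{-1}\bigr)\]
has all the required properties. \hfill$\square$

\section{Enlarging the domain. Proof of Proposition \ref{prop-extend}}\label{sec-extension}

\subsection{Gluing along a collar}

The following lemma keeps the conjugacy exact on a thin collar, while allowing a small change of the map above it. The change is compensated by adding a small polynomial. No conformal structure has to be pulled back by the new map, whose dynamics we do not control.

\begin{lemma}{\bf (Gluing)}\label{lem-glue}
Let $\Phi\colon\C\to\C$ be quasiconformal, and conformal on $\D$. Let $A\subset A'$ be finite unions of closed arcs in $\T\sm E$, where $A$ may be empty. Assume that $f\coloneqq\Phi\circ g\circ\Phi^{-1}$ is holomorphic on a neighbourhood $O$ of $\Phi(A)$. Fix a sufficiently small $t>0$, so that in particular $\Phi(\overline{N_t(A)})\subset O$.

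For every $\delta>0$ there are $\eta\in(0,t)$ and $\delta'>0$ with the following property. Let $\tilde f$ be holomorphic on $O$, with $|\tilde f-f|<\delta'$. Then there are a quasiconformal map $k$, a polynomial $q$, and a continuous map $G$ on $\Phi(N_t(A))$ such that:
\begin{enumerate}[label={\em(\alph*)}]
\item $|k-\id|<\delta$ on $\C$, $|q|<\delta$ on $D_{1/\delta}$, and $|G-f|<\delta$;
\item $k$ is conformal outside the closure of $\Phi(N_t(A)\cup N_\eta(A'))$;
\item $G=k\circ f$ on $\Phi(N_\eta(A))$, and $G=\tilde f+q$ near the upper edge $\Phi(N_t(A)\cap\{h=t\})$;
\item $G\circ k^{-1}$ is holomorphic in the interior of its domain;
\item with $\Phi_1\coloneqq k\circ\Phi$, the map $\Phi_1\circ g\circ\Phi_1^{-1}$ is holomorphic near $\Phi_1(\inte A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ so small that Lemma~\ref{lem-exp}(a) holds near $\overline{N_t(A')}$. Choose $t_1\in(t/\lambda,t)$, and put $Z\coloneqq N_t(A)\cap\{h\ge t_1\}$. We will take $\eta<t_1$. Since $h>t$ on $g(Z)$, the set $f(\Phi(Z))$ is disjoint from $\Phi(\overline\D\cup\overline{N_t(A')})$.

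The set $\Phi(Z)$ is a finite union of disjoint closed Jordan domains. Choose compact neighbourhoods $Z_0\subset\inte Z_1$ of it in $O$, such that $\C\sm Z_0$ is connected and $f'\ne0$ on $Z_1$. We take them so small that $f(Z_1)$ has a bounded open neighbourhood $Y$ disjoint from $\Phi(\overline\D\cup\overline{N_t(A')})$.

Given $\theta>0$, there are finitely many points $\zeta_l\in\inte Z_1$ and polynomials $q_l$ such that $Pu\coloneqq\sum_lu(\zeta_l)q_l$ satisfies
\[\sup_{Z_0}|Pu-u|\le\theta\sup_{Z_1}|u|\]
for all $u$ holomorphic near $Z_1$. To see this, approximate Cauchy's integral by a Riemann sum, and approximate each kernel $1/(\zeta_l-z)$ by a polynomial using Runge's theorem.

For small $\varepsilon>0$, let $\mathcal K$ be the set of holomorphic maps $\kappa\colon Y\to\C$ with $|\kappa-\id|\le\varepsilon$. It is convex, and compact for locally uniform convergence. Fix a smooth function $\chi\colon\C\to[0,1]$, equal to $1$ near $\Phi(Z\cap\{h=t_1\})$ and to $0$ near $\Phi(Z\cap\{h=t\})$. For $\kappa\in\mathcal K$, define
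\[u_\kappa\coloneqq\kappa\circ f-f,\qquad G_\kappa\coloneqq\chi\cdot(\kappa\circ f)+(1-\chi)\cdot(\tilde f+Pu_\kappa)\quad\text{near }\Phi(Z).\]
The two holomorphic functions being interpolated differ by at most $\delta'+\theta\varepsilon$ on $Z_0$. By Cauchy's estimates, if $\varepsilon$ and $\delta'$ are small, the Beltrami coefficient of $G_\kappa$ on $\Phi(Z)$ is at most $C(\delta'+\theta\varepsilon)$. Here and below, constants do not depend on $\theta\le1$, $\varepsilon$, $\delta'$, $\eta$ or $\kappa$.

Let $\sigma_0$ be the standard conformal structure, and let $N\coloneqq N_t(A)\cup N_\eta(A')$. Define a conformal structure $\sigma_\kappa$ by
\[\sigma_\kappa\coloneqq\Phi^*\sigma_0\text{ outside }N,\qquad
\sigma_\kappa\coloneqq(G_\kappa\circ\Phi)^*\sigma_0\text{ on }Z,\qquad
\sigma_\kappa\coloneqq g^*\sigma_\kappa\text{ on }N\sm Z.\]
The last rule is well defined because the height grows by a factor $\lambda$ at each step, so every orbit leaves $N\sm Z$. Since $g$ is holomorphic, $\sigma_\kappa$ has uniformly bounded dilatation. Let $k_\kappa$ be the principal solution which integrates $\Phi_*\sigma_\kappa$. Its coefficient vanishes outside $\Phi(N)$.

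An orbit starting in $N$ at height greater than $\eta$ stays in $N_t(A)$ until it leaves $N\sm Z$. On $N_t(A)$, the structure $\Phi^*\sigma_0$ is also $g$-invariant. So the coefficient of $k_\kappa$ is at most $C(\delta'+\theta\varepsilon)$ outside $\Phi(N_\eta(A'))$. By \eqref{eq-principal},
\[\sup_\C|k_\kappa-\id|\le C_1(\delta'+\theta\varepsilon)+C_1\operatorname{area}\bigl(\Phi(N_\eta(A'))\bigr)^{1/s}.\]
First choose $\theta$ with $C_1\theta\le1/2$; this fixes $P$. Then choose $\varepsilon$ small. Finally choose $\delta'$ and $\eta$ so small that the right-hand side is at most $\varepsilon$.

Since $k_\kappa$ is conformal on $Y$, the assignment $\kappa\mapsto k_\kappa|_Y$ maps $\mathcal K$ to itself. It is continuous, because the coefficients depend continuously on $\kappa$ almost everywhere. By the Schauder--Tychonoff theorem, it has a fixed point $\kappa$.

Put $k\coloneqq k_\kappa$ and $q\coloneqq Pu_\kappa$. Let $G\coloneqq G_\kappa$ on $\Phi(Z)$, and $G\coloneqq k\circ f$ on $\Phi(N_t(A)\sm Z)$. These definitions agree near the lower edge of $\Phi(Z)$, because $k=\kappa$ on $Y$. Properties (b) and (c) hold by construction. Property (a) holds if $\varepsilon$ and $\delta'$ are small, since $P$ was fixed first.

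The map $G\circ\Phi$ pulls $\sigma_0$ back to $\sigma_\kappa$, which gives (d). Finally, $\sigma_\kappa$ is $g$-invariant on $\D$ and on $N_\eta(A')$, which gives (e). If $A$ is empty, there is no interpolation, and it suffices to take $q=0$ and $\eta$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop-extend}}

(1) \emph{The new domain.} Choose sets $W^0$, $W^1$ and $W$, each a finite union of disjoint small closed disks orthogonal to $\T$. We require that every disk meets $E$, and that
\[E\subset\inte W^0,\qquad W^0\subset\inte W^1,\qquad W^1\subset\inte W,\qquad\Phi(W)\cap(L\cup\overline{D_R})=\emptyset.\]
By Lemma~\ref{lem-exp}(c), a dense set of points of $\T\sm W^1$ have orbits which reach $(\inte W^1)\sm E$ without meeting $E$ earlier. We choose the points of $\partial W\cap\T$ in this set. Then $\T\sm\inte W$ satisfies (R3).

Since $\Phi$ is $R$-stretched, the part of each disk of $W$ outside $\overline\D$ lies in the unbounded component of $\C\sm(\overline\D\cup\Phi^{-1}(\overline{D_R}))$. So we can join the disks of $W$ to infinity by disjoint thin closed strips inside that component. Remove $W$ and these strips from a large disk. This leaves a Jordan domain $\mathcal V$ such that
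\[\Phi^{-1}(\overline{D_R})\subset\mathcal V,\qquad\mathcal V\cap\T=\T\sm W,\qquad\overline{\mathcal V}\cap\T=\T\sm\inte W,\]
and such that $\C\sm(\overline{\mathcal V}\cup\overline\D)$ is connected.

It therefore suffices to find $\Phi'$ uniformly close to $\Phi$, and $f'$ holomorphic near $\Phi'(\C\sm\inte W)$, with two properties. First, $f'$ is close to $f$ on $K$. Second, $f'\circ\Phi'=\Phi'\circ g$ near $\overline\D\sm\inte W$. We can then take $L'\coloneqq\Phi'(\overline{\mathcal V})$.

\vspace{0.3cm}\noindent
(2) \emph{Extension along the boundary.} Put $A'\coloneqq\T\sm\inte W^0$. Let $A\subset A'$ be a finite union of closed arcs which contains $\Phi^{-1}(L)\cap\T$ in its interior. By (P1), we can choose it so that $f=\Phi\circ g\circ\Phi^{-1}$ near $\Phi(A)$. Take $t$ so small that $\Phi^{-1}(L)$ is disjoint from the closure of $N_t(A'\sm\inte A)$.

Apply Lemma~\ref{lem-glue} with $\tilde f=f$, obtaining $k$, $q$, $G$ and $\Phi_1=k\circ\Phi$. Define
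\[f_1\coloneqq\begin{cases}
\Phi_1\circ g\circ\Phi_1^{-1}&\text{on }\Phi_1\bigl(\D\cup A'\cup N_\eta(A')\bigr),\\
G\circ k^{-1}&\text{on }\Phi_1(N_t(A)),\\
(f+q)\circ k^{-1}&\text{on the rest of a small neighbourhood of }k(L).
\end{cases}\]
By the choice of $A$ and $t$, the third region meets the closures of the other two only along the upper edge of the collar. So, by (b)--(e), $f_1$ is well defined and holomorphic near the compact set
\[M\coloneqq k(L)\cup\Phi_1(\overline\D\sm\inte W^1).\]
By (a), we can make $\Phi_1$ as close to $\Phi$ as we wish, with $K\subset\inte k(L)$ and $f_1$ as close to $f$ on $K$ as we wish.

\vspace{0.3cm}\noindent
(3) \emph{Extension to the plane.} The complement of $M$ is connected, by (P2) and because $\Phi(W^1)$ avoids $L$. By Runge's theorem, $f_1$ is a uniform limit of polynomials on a fixed neighbourhood of $M$.

Apply Lemma~\ref{lem-glue} again, now to $\Phi_1$, with $A=A'=\T\sm\inte W^1$ and with $O$ inside that neighbourhood. Take $t$ so small that the two sides of each component of $N_t(A)$ lie in $\inte W$. Let $\tilde f$ be a polynomial sufficiently close to $f_1$ near $M$. We obtain new maps $k$, $q$, $G$, and put $\Phi'\coloneqq k\circ\Phi_1$. Near $\Phi'(\C\sm\inte W)$, define
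\[f'\coloneqq\begin{cases}
\Phi'\circ g\circ(\Phi')^{-1}&\text{on }\Phi'(\overline\D),\\
G\circ k^{-1}&\text{on }\Phi'(N_t(A)),\\
(\tilde f+q)\circ k^{-1}&\text{elsewhere.}
\end{cases}\]
By (b)--(e), $f'$ is holomorphic there, and $f'\circ\Phi'=\Phi'\circ g$ near $\overline\D\sm\inte W$. By (a) and the choice of $\tilde f$, it is as close to $f_1$ on $K$ as we wish, and $\Phi'$ is as close to $\Phi_1$ as we wish. This proves Proposition~\ref{prop-extend}, and completes the proof of Theorem~A. \hfill$\square$

\section{Necessity and examples. Proof of Theorem B and Corollary C}

We use Beurling's theorem in two forms. First, a Riemann map onto a plane domain has finite radial limits outside a polar set \cite[Thm.~9.19]{Pom}. Second, the same holds for every locally Lipschitz function on $\D$ with finite Dirichlet integral \cite[Sect.~V, Thm.~3]{Carleson}. The first half of the next proof follows the idea, used in \cite{EFJS,ERS}, of relating singularities to accesses to infinity.

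\begin{proof}[Proof of Theorem B]
Theorem~A gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. Assume (b), and let $\varphi\colon\D\to U\subset\C$ be the Riemann map.

Let $\xi\in\T$ be such that $\varphi^*(\xi)$ exists and is finite. Then the curve $f(\varphi(r\xi))$ lands at a boundary point of $U$ in the sphere. Hence $g(r\xi)$ converges to a point $g^*(\xi)\in\T$. If $g^*(\xi)\notin S(g)$, then all inverse branches of the reflected function $g$ are defined in a disk about $g^*(\xi)$, by \cite[Prop.~4.2]{JovePer}. One of them maps $g^*(\xi)$ to $\xi$, so $\xi\notin\sing(g)$.

By the first form of Beurling's theorem, it remains to show that, for every disk $B\subset\C$, the set
\[F_B\coloneqq\{\xi\in\T\colon\varphi^*(\xi)\in B,\ g^*(\xi)\in S(g)\}\]
is polar. Let $\beta$ be a smooth compactly supported function with values in $[0,1]$, equal to $1$ on $B$. The map $f$ has bounded valence on the support of $\beta$. So $g$ has valence at most some $N$ on the support of $\beta\circ\varphi$.

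Since $S(g)$ is compact and polar, there are smooth functions $u_m\colon\C\to[0,1]$, equal to $1$ near $S(g)$, whose supports shrink to $S(g)$ and whose Dirichlet integrals tend to $0$. Put $v_m\coloneqq(\beta\circ\varphi)\cdot(u_m\circ g)$. Then
\[\iint_\D|\nabla v_m|^2\le2N\iint_\C|\nabla u_m|^2+2\iint_\D(u_m\circ g)^2\,|\nabla(\beta\circ\varphi)|^2\longrightarrow0,\]
where the last integral tends to $0$ by dominated convergence.

After passing to a subsequence, $v\coloneqq\sum_mv_m$ has finite Dirichlet integral. The sum is locally finite, so $v$ is smooth on $\D$. It tends to infinity along the radius at every point of $F_B$. By the second form of Beurling's theorem, $F_B$ is polar.
\end{proof}

\begin{proof}[Proof of Corollary C]
Statement (a) is the case $\sing(g)=\emptyset$ of Theorem~A.

For the others, we work in the upper half-plane. Consider
\[g(w)=aw+b+\sum_n\frac{c_n}{x_n-w},\qquad a\ge1,\quad b\in\mathbb R,\quad c_n>0,\quad\sum_nc_n<\infty,\]
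where the $x_n$ are distinct real numbers forming a non-empty bounded set. This is a non-M\"obius inner function. It is analytic at its Denjoy--Wolff point $\infty$. It is hyperbolic if $a>1$, simply parabolic if $a=1$ and $b\ne0$, and doubly parabolic if $a=1$ and $b=0$. Its singularities are the accumulation points of the $x_n$.

For (b), choose the coordinate so that $F\subset\mathbb R$. Take the $x_n$ outside $F$ and accumulating exactly on $F$, and apply Theorem~A.

For (c), start with such a function $g_0$ whose poles accumulate exactly at $0$. Let $(r_n)$ be a sequence which takes every rational value infinitely often. Given $g_{n-1}$, note that it maps each interval between consecutive poles onto $\mathbb R$. So we can choose $s_n\ne0$ with $|s_n|<1/n$ and $g_{n-1}(s_n)=r_n$. Put
\[g_n(w)\coloneqq g_{n-1}(w)+\frac{e_n}{s_n-w},\qquad e_n>0.\]
Since $g_{n-1}'(s_n)>0$, for small $e_n$ the function $g_n$ has a critical point in the upper half-plane close to $s_n$. Its critical value is within $1/n$ of $r_n$. If the $e_n$ decrease fast enough, Hurwitz's theorem shows that all these critical points persist in the limit $g$.

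Thus $g$ has the same type as $g_0$, its only singularity is $0$, and its critical values accumulate at every boundary point. Theorem~A completes the proof.
\end{proof}

\end{document}
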